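\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\title{Fractional Charge of Interacting Fermions from the Functional Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
The fractional charge of a soliton, and its probability distribution, are derived from a convergent functional integral for weakly interacting lattice fermions and phonons. The value $-1/2$ receives no corrections, and at a fixed time it is sharp in one and two dimensions, but not in three.
\end{abstract}

A fermionic functional integral is built from particles of unit charge, so it is not evident where it keeps a charge of $-1/2$. Jackiw posed this as a challenge \cite{jackiw}, and named four effects to be accounted for: the half-integer charge of a soliton with a zero mode; its status as an eigenvalue; the irrational value that it takes when energy reflection symmetry is broken; and the return to $-1/2$ when a planar vortex is given finite energy by an axial gauge field. Two earlier developments show how much is understood.

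The first concerns the mean charge. For free fermions in a classical background it follows from mode counting \cite{jr}, the induced current \cite{gw}, or the spectral asymmetry \cite{ns,heat}. The induced current has also been extracted from the fermion determinant, by chiral rotations and gradient expansions \cite{det}. For the vortex \cite{hcm} the free charge was calculated in \cite{chamon,ryu}. With interactions there are symmetry and counting arguments \cite{js}, index theorems for transported charge \cite{bbdf}, and an account of skyrmion charge that assumes a derivative expansion \cite{ks}.

The second concerns fluctuations. In one dimension the variance of the charge vanishes when it is measured with a slowly varying window. This was shown for free fermions \cite{sharp}, and has recently been observed numerically, through the third moment, in the Schwinger model \cite{dl}. These results do not cover a vortex or a monopole.

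Here I obtain all four effects from one functional integral. The fermions live on a lattice, interact weakly, and couple to quantized phonons. There are three results. (A)~With energy reflection, the charge is exactly $-1/2$ per empty zero mode, in every dimension. (B)~All its cumulants are controlled by the Dirichlet energy of the window, and the variance is bounded by this energy from both sides. Consequently the instantaneous charge is sharp in one and two dimensions, but not in three. (C)~For the planar vortex with arbitrary flux there is an exact formula, which shows that interactions change the irrational charge but leave the finite-energy value $-1/2$ untouched. As far as I know, none of these has been proved for interacting fermions.

The convergence estimates that I use are those of \cite{ps,drs}. Combining such estimates with a Ward identity is the strategy by which the Hall conductivity was shown to be unrenormalized \cite{ch,gmp}.

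\bigskip

Let me define the integral. The fermions have $N$ components on each site of $\mathbb Z^d$. The soliton is contained in a one-particle Hamiltonian $h$, with $\|h(x,y)\|\le Ke^{-\gamma|x-y|}$. The Fermi level is at zero, which is assumed not to lie in the spectrum of $h$. (Throughout, $K$ and $\gamma$ are positive constants that may change from line to line. They never depend on positions or on the window.) The Euclidean action is
\begin{equation}
S=\int d\tau\Big[\bar\psi(\partial_\tau+h)\psi+U\sum_xV_x(\tau)\Big],\qquad
V_x(\tau)=\sum_{a,b,y}\int dt\,W^{ab}_{xy}(t)B^a_x(\tau)B^b_y(\tau+t),
\label{action}
\end{equation}
with $U\ge0$. The $B^a_x=\bar\psi\,b^a_x\psi$ are Hermitian bilinears, finitely many per site, of bounded size and range. The kernel is
\[
W(t)=w\,\delta(t)-\frac{e^{-|t|\Omega}}{2\Omega},
\]
where $w$ and $\Omega>0$ are real symmetric matrices, and either term may be absent. The first term is an instantaneous force. The second arises on integrating out harmonic phonons with frequency matrix $\Omega$ and coupling $\sqrt{2U}\sum q^a_xB^a_x$. I assume that the entries of $w$ are bounded by $Ke^{-\gamma|x-y|}$, and those of the second term by $Ke^{-\gamma(|x-y|+|t|)}$.

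The Gaussian integral is defined by Wick's rule, with the propagator
\begin{equation}
C(\tau)=e^{-\tau h}\big[\Theta(\tau)P_+-\Theta(-\tau)P_-\big],
\label{prop}
\end{equation}
where $\Theta$ is the step function and $P_\pm$ project on positive and negative energy. Coinciding times are split infinitesimally, and within a bilinear the two orders are averaged. Thus the density $\rho_x=\bar\psi_x\psi_x$ counts particles relative to half filling.

A \emph{window of radius $L$} is a finitely supported function $0\le f\le1$ that equals 1 for $|x|\le L$. The object of study is
\begin{equation}
Z_f(\lambda)=\frac{\int D\bar\psi D\psi\;e^{-S+i\lambda Q_f}}{\int D\bar\psi D\psi\;e^{-S}},\qquad Q_f=\sum_xf(x)\rho_x(0).
\label{Z}
\end{equation}
The interaction is first confined to a finite region of space and to $|\tau|\le T$, and this cutoff is then removed. With the cutoff in place, \eqref{Z} is the expectation of $e^{i\lambda Q_f}$ in the normalized vector $e^{-TH}|{\rm free}\rangle$, where $H$ is the fermion--phonon Hamiltonian with its couplings confined to that region. So $Z_f$ is the characteristic function of the measured charge. Since $Q_f$ is bounded, this remains true in the limit, whose existence is shown next.

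Everything rests on three properties of connected correlations. Let each of $X_1,\dots,X_k$ be a local bilinear or a $V_x$, and let $D$ be the diameter of their positions in space-time. There is a $U_0>0$, depending only on the gap and on the constants in the assumptions, such that the following hold for $U\le U_0$.

\medskip\noindent
\emph{Decay. The correlations converge as the cutoff is removed, and}
\begin{equation}
|\av{X_1;\dots;X_k}|\le K_ke^{-\gamma D},\qquad
|\av{X_1;\dots;X_k}-\av{X_1;\dots;X_k}_{U=0}|\le K_kUe^{-\gamma D}.
\label{decay}
\end{equation}
\emph{Locality. Let $h'$ be another such Hamiltonian, with the same interaction. If $\|h(y,z)-h'(y,z)\|\le\delta e^{-\gamma|y-z|}$ for $y,z$ within distance $\ell$ of $X_1$, then}
\begin{equation}
|\av{X_1;\dots;X_k}_h-\av{X_1;\dots;X_k}_{h'}|\le K_k(\delta+e^{-\gamma\ell})e^{-\gamma D}.
\label{local}
\end{equation}
\emph{Conservation. For $k\ge1$,}
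\begin{equation}
\sum_y\av{\rho_y(\tau);X_1;\dots;X_k}=0.
\label{ward}
\end{equation}

To prove them I need three published facts.

(i) The resolvent of $h$ decays exponentially, uniformly at a fixed distance from the spectrum \cite{ct}. Integrating it around the two halves of the spectrum gives $\|C(x,y;\tau)\|\le Ke^{-\gamma(|x-y|+|\tau|)}$.

(ii) The connected Gaussian expectation of $r$ even monomials is a signed sum over the trees of contractions that join them. Each tree is weighted by the product of its propagators, times an average of $\det[M_{ij}C]$ over positive semidefinite $r\times r$ matrices $M$ with unit diagonal. The determinant runs over the uncontracted fields, $i,j$ label the monomials to which they belong, and the average is independent of $C$ \cite{sw,drs}.

(iii) Suppose that $C=\Theta G_+-(1-\Theta)G_-$, where $\Theta$ refers to a total ordering of the fields and $G_\pm$ are positive semidefinite kernels with diagonal at most 1. Then such a determinant, of size $p$, is at most $4^p$ in modulus \cite{ps}. This applies to \eqref{prop}, with $G_\pm=e^{-|\tau h|}P_\pm$, and also to convex combinations of two such propagators.

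Now consider the term of order $U^q$ in $\av{X_1;\dots;X_k}$. It has a factor $1/q!$ and $r=k+q$ monomials, each with at most four fields. There are at most $r!\,K^r$ trees, counting the choice of fields, and each determinant is at most $16^r$. The tree lines and the $W$ lines connect all the points, so half of their exponential decay supplies $e^{-\gamma D}$. The other half pays for the sums and time integrals: delete $k-1$ propagators so as to separate the fixed points, and integrate inward from the leaves at a cost $K$ per line. Since $r!/q!\le k!\,2^r$, the term is at most $K_k(KU)^qe^{-\gamma D}$, with $K$ and $\gamma$ independent of $k$ and of the cutoff. Summation over $q$ and dominated convergence prove \eqref{decay}.

For \eqref{local}, terms whose lines have total length greater than $\ell/2$ are smaller by a factor $e^{-\gamma\ell}$ in both theories. In the remaining terms all fields lie within $\ell/2+K$ of $X_1$. There the resolvent identity and (i) give
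\[
\|(C-C')(y,z;\tau)\|\le K(\delta+e^{-\gamma\ell})\,e^{-\gamma(|y-z|+|\tau|)}.
\]
Interpolate linearly between $C$ and $C'$, and differentiate. The derivative falls on a tree line or on an entry of the determinant, and in the latter case (iii) bounds the cofactor. The previous estimate acquires a factor $Kr^2(\delta+e^{-\gamma\ell})$, which does not spoil the sum over $q$.

For \eqref{ward}, note that \eqref{prop} obeys
\[
C(\tau_1-\tau)\,C(\tau-\tau_2)=\big[\Theta(\tau_1-\tau)-\Theta(\tau_2-\tau)\big]\,C(\tau_1-\tau_2).
\]
Each connected Feynman graph in \eqref{ward} arises by inserting $\rho_y(\tau)$ into a fermion line of a graph for $\av{X_1;\dots;X_k}$. The sum over $y$ multiplies that line by the bracket above, and the brackets cancel around each fermion loop. So \eqref{ward} holds at every order, and by \eqref{decay} it holds for the sum of the series.

\bigskip

These properties turn every variation of the charge into a surface term. Let $s$ be either $U$ or a parameter in $h$, along which the gap stays open. In the first case put $X_x=V_x$. In the second, assume that $dh/ds=\sum_x\dot h_x$ with each $\dot h_x$ local, and put $X_x=\bar\psi\dot h_x\psi$. The series may be differentiated term by term, because the result is again a series of the kind just bounded. One finds $d\av{\rho_y}/ds=\sum_xM(x,y)$, where
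\[
M(x,y)=-\int d\tau\,\av{\rho_y(0);X_x(\tau)},\qquad |M(x,y)|\le Ke^{-\gamma|x-y|}.
\]
By \eqref{ward}, $\sum_yM(x,y)=0$. Therefore
\begin{equation}
\frac{d}{ds}\av{Q_f}=\sum_{x,y}\big[f(y)-f(x)\big]M(x,y).
\label{surface}
\end{equation}
The bracket vanishes unless $|x|+|x-y|>L$. Hence
\begin{equation}
\text{a part of $M$ bounded by }Ke^{-\gamma(|x|+|x-y|)}\text{ contributes }O(e^{-\gamma L})\text{ to \eqref{surface}}.
\label{skin}
\end{equation}

It follows that the core of a soliton can change its charge only by an integer. Let $h$ and $h'$ both be gapped at zero, with $\|(h-h')(y,z)\|\le Ke^{-\gamma(|y|+|z|)}$. Then
\begin{equation}
\av{Q_f}_h-\av{Q_f}_{h'}=\Tr(P_--P'_-)+O(e^{-\gamma L}).
\label{core}
\end{equation}
Indeed, at $U=0$ the left side is $\Tr f(P_--P'_-)$, and by the resolvent identity $P_--P'_-$ obeys the same kind of bound as $h-h'$. This gives \eqref{core} for free fermions. The trace is an integer, as it is for any trace-class difference of projections \cite{ass}. Now take $s=U$ in \eqref{surface}. By \eqref{local} with $\ell=|x|/2$, the two kernels $M$ differ by a term of the form \eqref{skin}. So the left side of \eqref{core} is independent of $U$ up to the stated error.

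\bigskip

I turn to the half-integer charge. Let $R=R^\dagger=R^{-1}$ act on each site separately. The interaction is said to respect energy reflection if $Rb^a_xR=\pm b^a_x$ for each bilinear, and $W$ joins only bilinears with the same sign. This includes all density--density forces, phonons coupled to the density, and phonons that modulate the hopping on a bipartite lattice.

\medskip\noindent
\emph{{\rm(A)} Let $Rh_0R=-h_0$. Suppose that $h_0$ has $N_0<\infty$ zero modes, and that the rest of its spectrum lies in $|E|\ge\Delta>0$. Leave the zero modes empty by taking $h=h_0+\mu$ with $0<\mu<\Delta$. If the interaction respects energy reflection and $U$ is small enough, then for every window of radius $L$}
\begin{equation}
\av{Q_f}=-\frac{N_0}{2}+O(e^{-\gamma L}).
\label{half}
\end{equation}

The proof compares the empty and the filled state, as in \cite{js}. The projection $P_0$ on the zero modes has finite rank and, by (i), an exponentially decaying kernel. The zero modes are therefore exponentially localized. Put $h_1=h_0+\Delta P_0$, so that $h_1+s$ is gapped for $|s|\le\mu$. Along this family the charge is constant, because its derivative is $-\int d\tau\sum_x\av{Q_f;\rho_x(\tau)}$, which vanishes by \eqref{ward}. Applying \eqref{core} at the two ends gives, up to $O(e^{-\gamma L})$,
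\[
\av{Q_f}_{h_0+\mu}=\av{Q_f}_{h_1+\mu}=\av{Q_f}_{h_1-\mu}=\av{Q_f}_{h_0-\mu}-N_0 .
\]
On the other hand $h_0-\mu=-R(h_0+\mu)R$, and the propagator of $-RhR$ is $-RC(-\tau)R$. In every graph this substitution amounts to $\tau\to-\tau$ and $b\to-RbR$. It preserves the interaction, since $W$ is even in time, and it reverses $\rho_x$. Hence $\av{Q_f}_{h_0-\mu}=-\av{Q_f}_{h_0+\mu}$, and \eqref{half} follows.

\bigskip

Is the fraction an eigenvalue? Let $\kappa_k$ be the cumulants of $Q_f$. Denote lattice differences by $\nabla_j$, and set
\[
\cE(f)=\sum_{x,j}(\nabla_jf(x))^2,\qquad \|\nabla f\|=\max_{x,j}|\nabla_jf(x)|.
\]
A lower bound on the variance must exclude vacua made of disconnected atoms. Call $h$ \emph{connected} if $\|P_-(x,x+e_j)\|\ge p_0>0$ for all $j$ and all sufficiently large $|x|$. No symmetry is needed in what follows.

\medskip\noindent
\emph{{\rm(B)} For $U\le U_0$, $k\ge2$ and every window,}
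\begin{equation}
|\kappa_k|\le K_k\,\|\nabla f\|^{k-2}\,\cE(f).
\label{upper}
\end{equation}
\emph{If $h$ is connected, then for small enough $U$ and large enough $L$,}
\begin{equation}
\kappa_2\ge\tfrac12p_0^2\,\cE(f).
\label{lower}
\end{equation}
\emph{In that case $(Q_f-\av{Q_f})/\sqrt{\kappa_2}$ tends to a standard Gaussian along any sequence of such windows with $\|\nabla f\|^2/\cE(f)\to0$.}
\medskip

To see this, write $f_j=f(x_j)$ and $u_k=\av{\rho_{x_1};\dots;\rho_{x_k}}$, so that $\kappa_k=\sum f_1\cdots f_k\,u_k$. By \eqref{ward}, a monomial in the $f_j$ that omits one of the variables sums to zero against $u_k$. The only monomial of degree $k$ that omits none is $f_1\cdots f_k$. Its coefficient in $(f_2-f_1)^2\prod_{j\ge3}(f_j-f_1)$ is $-2$. Therefore
\begin{equation}
\kappa_k=-\frac12\sum_{x_1,\dots,x_k}(f_2-f_1)^2\prod_{j\ge3}(f_j-f_1)\;u_k .
\label{cumulant}
\end{equation}
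Each factor of the product is at most $KD\|\nabla f\|$. Also $\sum_x(f(x+z)-f(x))^2\le K|z|^2\cE(f)$. Together with \eqref{decay}, this proves \eqref{upper}.

At $U=0$ and $x\ne y$ one has $u_2(x,y)=-\tr P_-(x,y)P_-(x,y)^\dagger$. All terms of \eqref{cumulant} for $k=2$ are then nonnegative, and nearest neighbors alone give at least $p_0^2\cE(f)$. By the second bound in \eqref{decay}, the interaction changes the sum by at most $KU\cE(f)$. This proves \eqref{lower}. Finally
\[
|\kappa_k|/\kappa_2^{k/2}\le K_k\big(\|\nabla f\|^2/\cE(f)\big)^{k/2-1},
\]
so the Gaussian limit follows by the method of moments.

Sharpness is thereby reduced to electrostatics. Among windows that vanish beyond a radius $L'\ge2L$, the minimum of $\cE(f)$ is the capacitance of two concentric spheres. The least attainable variance is therefore bounded above and below by constant multiples of
\begin{equation}
\frac1{L'}\quad(d=1),\qquad\frac1{\log(L'/L)}\quad(d=2),\qquad L^{d-2}\quad(d\ge3).
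\label{capacity}
\end{equation}
The same division by dimension is known for the number rigidity of point processes, whose theory is also the source of the logarithmic window used below \cite{rigid}.

In one and two dimensions there are windows with $\cE(f)\to0$. Since $|Z_f-e^{i\lambda\av{Q_f}}|\le\lambda^2\kappa_2/2$, it follows that whenever $\av{Q_f}\to Q$,
\begin{equation}
Z_f(\lambda)\longrightarrow e^{i\lambda Q}\qquad\text{for all real }\lambda .
\label{phase}
\end{equation}
Equivalently, $(Q_f-Q)|0\rangle\to0$ in norm. If a local operator $O$ carries the integer charge $j$, then $(Q_f-Q-j)O|0\rangle=O(Q_f-Q)|0\rangle\to0$. So these excited states have sharp charges in $Q+\mathbb Z$. In the plane it is not enough to enlarge a smooth window of fixed shape, for this leaves a Gaussian of finite width. One must use a profile such as $F(\log|x|/\log L)$.

Formula \eqref{phase} locates the effect. For $f\equiv1$ the source in \eqref{Z} could formally be absorbed by $\psi\to e^{i\lambda\Theta(\tau)}\psi$, which would give $Z=1$. Identity \eqref{ward} upholds this manipulation for every cumulant except the first. What survives, $e^{i\lambda Q}$, is the Jacobian of the transformation, regulated by the window.

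In three dimensions \eqref{phase} fails for every choice of windows. Here $\cE(f)\ge\gamma L$ and $\|\nabla f\|\le1$. By (B), the charge is asymptotically Gaussian with a diverging width, although its mean is given by \eqref{half}.

The remedy is to average over real time, as is done for charges in relativistic field theory \cite{requardt}. The operator form of \eqref{Z} is reflection positive, so for $\tau>0$
\[
\av{Q_f(\tau);Q_f(0)}=\int e^{-E\tau}d\nu(E).
\]
Here $\nu\ge0$ is the energy distribution of the vector $(Q_f-\av{Q_f})|0\rangle$, and it has total mass $\kappa_2$. By \eqref{decay} it is supported in $E\ge\gamma$. Averaging $Q_f$ with a probability density $g(t)$ preserves the mean and gives the variance $\int|\hat g(E)|^2d\nu$. Take for $g$ the $j$-fold convolution of the uniform density on $|t|\le e/\gamma$. Then $|\hat g|\le e^{-j}$ on the support of $\nu$, and the variance is at most $Ke^{-2j}\cE(f)$. A measurement with $L'=2L$ that lasts a time of order $\log L$ is therefore sharp in any dimension.

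\bigskip

Next I exhibit solitons that meet all the hypotheses, beginning with spinless polyacetylene \cite{ssh}. Let $H_1$ be the chain with hopping amplitude $t_x$ between $x$ and $x+1$, where
\[
t_x=t_{-1-x}=1-a(-1)^x\quad(x\ge0),\qquad 0<a<1.
\]
Its essential spectrum is $2a\le|E|\le2$. The recursion $t_x\psi(x)+t_{x+1}\psi(x+2)=0$ has a decaying solution on the even sites and a growing one on the odd sites, so there is exactly one zero mode. In $d$ dimensions take
\[
h_0=\sum_{j=1}^d(-1)^{x_1+\dots+x_{j-1}}H_j,\qquad R=(-1)^{x_1+\dots+x_d},
\]
where $H_j$ is the same chain acting on $x_j$. The terms anticommute, so $h_0^2=\sum H_j^2$, and again there is one isolated zero mode. For $d=2$ this is a vortex in the dimerization of the $\pi$-flux lattice \cite{swf}, and for $d=3$ it is a hedgehog.

These Hamiltonians are connected. One has $P_-=\frac12(1-\sign h_0-P_0)$, where $P_0$ is negligible far from the core, and
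\[
\sign h_0=\frac2\pi\int_0^\infty d\omega\,\frac{h_0}{h_0^2+\omega^2}.
\]
Only the $j$th term of the numerator joins $x$ to $x+e_j$. By the spectral theorem in the other coordinates, the integrand on that link is, up to a fixed sign, an average of $\operatorname{Re}(H_1-i\zeta)^{-1}(x_j,x_j+1)$ over $\omega^2\le\zeta^2\le\omega^2+4(d-1)$, $\zeta>0$. This resolvent element equals $-t_{x_j}$ times the product of two diagonal elements, one for the full chain and one for the half chain beginning at $x_j+1$. Both spectral measures are even and lie in $[-2,2]$, so each diagonal element is $i$ times a number no smaller than $\zeta/(4+\zeta^2)$. The integral is thus bounded away from zero. Results (A) and (B) apply to these models in every dimension.

Now break energy reflection in the chain by adding $\varepsilon R$ with $\varepsilon>0$, which keeps the bound state empty. Group the sites in pairs, and take an interaction that respects energy reflection and is invariant under translations by a pair. Choose $s=\varepsilon$ in \eqref{surface}. By \eqref{local} and \eqref{skin}, $M(x,y)$ may be replaced by the kernel $M_\pm(y-x)$ of the homogeneous vacuum at $x\to\pm\infty$. For $|z|<L$, the sum of $f(x+z)-f(x)$ is $z$ over $x<0$ and $-z$ over $x\ge0$. Hence
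\begin{equation}
Q=-\frac12+\int_0^\varepsilon d\varepsilon'\sum_zz\,\big[M_-(z)-M_+(z)\big].
\label{kink}
\end{equation}
This is the familiar expression for an interface charge as a difference of polarizations \cite{pol}, here with the interactions and phonons included. By (B) it is an eigenvalue.

\bigskip

Finally I consider the planar model proposed for graphene \cite{hcm,chamon}. Let $\alpha^j={\rm diag}(\sigma^j,-\sigma^j)$, $R=\alpha^3$ and $\gamma_5={\rm diag}(I,-I)$, and let $\beta$ exchange the two blocks. With $(T_j\psi)(x)=e^{-i\gamma_5A_j(x)}\psi(x+e_j)$, the lattice Hamiltonian is
\begin{equation}
h=\sum_{j=1}^2\Big[\alpha^j\,\frac{T_j-T_j^\dagger}{2i}+R\Big(1-\frac{T_j+T_j^\dagger}2\Big)\Big]+\beta(\varphi^r-i\gamma_5\varphi^i)+\varepsilon R+u .
\label{graphene}
\end{equation}
The term $u$ is any finitely supported Hermitian perturbation that makes $h$ invertible. With $u$ transformed accordingly, \eqref{graphene} is covariant under the axial gauge transformations
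\[
\psi\to e^{i\omega(x)\gamma_5}\psi,\qquad \varphi\to e^{2i\omega}\varphi,\qquad A_j\to A_j+\nabla_j\omega .
\]
I assume that the interaction is translation invariant, and that each $V_x$ is invariant under these transformations. Density--density forces qualify, and so do on-site phonons that make $\varphi$ or $\varepsilon$ fluctuate, provided that $\varphi^r$ and $\varphi^i$ have the same frequency and coupling.

The vortex has winding number $n$ and arbitrary flux $\Phi$. With $\theta$ the polar angle, and for some $v>0$ and $\eta>0$,
\begin{equation}
\varphi=ve^{in\theta}+O(|x|^{-1-\eta}),\qquad A_j=\frac{\Phi}{2\pi}\nabla_j\theta+O(|x|^{-1-\eta}).
\label{vortex}
\end{equation}
The finite-energy vortex has $\Phi=\pi n$. The windows are radial and smooth, with $|f'|\le K/|x|$ and $|f''|\le K/|x|^2$. This class includes the logarithmic ones.

The second term in the bracket of \eqref{graphene} is Wilson's. It removes the fermion doublers and preserves the gauge symmetry, but it violates energy reflection and leaves behind a Chern--Simons term \cite{cl}. Here that term is a charge of $1/2\pi$ per unit flux, as I shall verify. I remove it in the usual way, and define
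\begin{equation}
Q=\lim_{L\to\infty}\av{Q_f}-\frac\Phi{2\pi}.
\label{ren}
\end{equation}
The subtraction does not depend on $\varepsilon$, $v$ or $U$.

\medskip\noindent
\emph{{\rm(C)} For every such background and all sufficiently small $U$, the limit in \eqref{ren} exists, and}
\begin{equation}
Q=-\frac n2+\chi(\varepsilon,v,U)\Big(n-\frac\Phi\pi\Big)\pmod 1 .
\label{main}
\end{equation}
\emph{The omitted integer is independent of $U$. The coefficient $\chi$ is a property of the homogeneous vacuum, given by \eqref{xi} below. In particular, the finite-energy vortex has $Q=-n/2$ modulo 1, for every $\varepsilon$ and with no correction from the interaction.}
\medskip

The proof deforms the vortex to a trivial system and follows the charge with \eqref{surface}. Two preliminary remarks are needed.

First, consider the homogeneous vacuum $\varphi=v$, $A=0$. Its Hamiltonian is ${\bf d}\cdot\boldsymbol\alpha+v\beta$, with
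\[
{\bf d}=(\sin p_1,\ \sin p_2,\ \varepsilon+2-\cos p_1-\cos p_2),\qquad E^2={\bf d}^2+v^2\ge v^2 .
\]
On the disk of radius $|x|/2$ about a distant point $x$, the angle $\theta$ is single valued. There the gauge transformation $\omega=-n\theta/2$ brings the leading terms of \eqref{vortex} to
\begin{equation}
\varphi=v,\qquad A_j=\frac{\Phi-\pi n}{2\pi}\,\nabla_j\theta=O(1/|x|).
\label{gauge}
\end{equation}
A slowly varying partition of unity then shows that $h$ has no essential spectrum in $(-v,v)$.

Second, bound states may cross zero during a deformation, but this changes the charge only by integers. At any point of the path, $h$ can be made invertible by adding the projection on its zero modes, and hence also by adding a finitely supported truncation $u$ of that projection. The same $u$ serves at nearby points. By compactness the path splits into finitely many closed pieces, each with its own $u$ and a uniform gap. I take for $U_0$ the smallest of the corresponding values. At each junction \eqref{core} gives an integer, independent of $U$ and $L$, plus an exponentially small error. It remains to evaluate \eqref{surface} on the pieces, which I do in three steps.

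In the first step, $h$ is interpolated linearly to the Hamiltonian in which the error terms of \eqref{vortex} are absent. Then $\dot h_x=O(|x|^{-1-\eta})$, while the window supplies a factor $O(1/|x|)$. So \eqref{surface} is of order $\sum_{|x|>L/2}|x|^{-2-\eta}=O(L^{-\eta})$, and vanishes in the limit.

In the second step, the flux is varied from $\Phi$ to $\pi n$. Let $J_k(x)=\bar\psi\,[\partial h/\partial A_k(x)]\,\psi$, and define in the interacting homogeneous vacuum
\begin{equation}
\Pi_k(z)=-\int d\tau\,\av{\rho_z(0);J_k(0,\tau)},\qquad
\xi=-\frac12\sum_{j,k,z}\epsilon_{jk}\,z_j\,\Pi_k(z),\qquad \chi=\frac12-\pi\xi .
\label{xi}
\end{equation}
For this variation $X_x=\sum_k\nabla_k\theta(x)J_k(x)/2\pi$. Gauge invariance, \eqref{gauge} and \eqref{local} give
\[
M(x,y)=\frac1{2\pi}\sum_k\partial_k\theta(x)\,\Pi_k(y-x)+O\big(|x|^{-2}e^{-\gamma|x-y|}\big).
\]
Moreover $f(y)-f(x)=(y-x)\cdot\partial f(x)+O(|y-x|^2/|x|^2)$. The region $|x|\le L/2$ is negligible by \eqref{skin}. Outside it the errors, including that of replacing the sum by an integral, are of order $\sum_{|x|>L/2}|x|^{-3}=O(1/L)$. For a radial window, $\int d^2x\,\partial_jf\,\partial_k\theta=-\pi\epsilon_{jk}$. Therefore
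\[
\frac{d}{d\Phi}\av{Q_f}=\xi+O(1/L).
\]

In the third step $\Phi=\pi n$. First lower $U$ to zero, and then scale the hopping terms and $\varepsilon$ to zero at fixed $\varphi$. The homogeneous gap stays at least $v$. By \eqref{gauge}, the Hamiltonian on each distant disk is now \emph{exactly} gauge equivalent to the homogeneous one. So $M(x,y)$ equals a translation invariant kernel $M_\infty(y-x)$, up to a term of the form \eqref{skin}. This kernel contributes nothing, because
\[
\sum_zM_\infty(z)\sum_x\big[f(x+z)-f(x)\big]=0 .
\]
At the end only $\beta(\varphi^r-i\gamma_5\varphi^i)$ is left, with $u=0$. Each site has two filled and two empty levels, and the charge is zero.

Collecting the three steps, $\lim\av{Q_f}=\xi(\Phi-\pi n)$ plus an integer. Subtracting $\Phi/2\pi$ gives \eqref{main}.

It remains to evaluate $\chi$ for free fermions, and to check the subtraction. At $U=0$, the first moment of $\Pi_k$ is the response of the position operator $x_j$ to the uniform perturbation $-\gamma_5\partial_kh$, where derivatives now refer to momentum. Using $P_\pm x_jP_\mp=\mp iP_\pm\partial_jh\,P_\mp/2E$ and $\tr\gamma_5\alpha^a\alpha^b\alpha^c=4i\epsilon^{abc}$, one finds
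\[
\sum_zz_j\Pi_k(z)=\int\frac{d^2p}{(2\pi)^2}\,\frac{-i\tr\big([h,\partial_jh]\,\gamma_5\partial_kh\big)}{8E^3}
=\int\frac{d^2p}{(2\pi)^2}\,\frac{{\bf d}\cdot(\partial_j{\bf d}\times\partial_k{\bf d})}{E^3}.
\]
With $c_j=\cos p_j$, this gives
\begin{equation}
\xi=-\frac1{4\pi^2}\int d^2p\;\frac{\varepsilon c_1c_2+(2c_1c_2-c_1-c_2)}{E^3}.
\label{free}
\end{equation}
The continuum limit is $m=\sqrt{v^2+\varepsilon^2}\to0$ at fixed $\varepsilon/m$. In this regime $E^2\ge\gamma(p^2+m^2)$, which justifies dominated convergence. After the rescaling $p\to mp$, the first term of the integral tends to $2\pi\varepsilon/m$. The second has a numerator of order $p^2$, so it tends to a constant independent of $\varepsilon/m$. For $v=0$ and $\varepsilon>0$ the whole integral is the solid angle swept out by ${\bf d}$, which vanishes because $d_3>0$. The constant is therefore $-2\pi$, and
\[
\xi\to\frac1{2\pi}\Big(1-\frac\varepsilon m\Big),\qquad\chi\to\frac{\varepsilon}{2m}.
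\]
At $\varepsilon=0$, energy reflection requires the continuum charge to be independent of the flux. The remainder $1/2\pi$ in $\xi$ violates this, and it is exactly what \eqref{ren} removes. In this regularization, then, the unsubtracted charge of the finite-energy vortex is an integer, and its half unit resides in the definition of the measure, like an anomaly. For $U=0$, the continuum limit of \eqref{main} reproduces both results of \cite{chamon}: $Q=-\frac n2(1-\varepsilon/m)$ without flux, and $Q=-n/2$ at finite energy.

The irrational charge, by contrast, does depend on the interaction. Take $V_x=\sum_yw(x-y)B_xB_y$, with $B_x=\bar\psi_xR\psi_x$ and with $w$ spread evenly over a large square, $\sum w=1$. At first order in $U$ there are three kinds of graph for $\Pi_k$.

Those with a single fermion loop contribute $O(\max w)$ to $\xi$. Those with two loops, one through $\rho$ and one through $J_k$, are convolutions. Each term of their first moment contains the zeroth moment of at least one loop, which vanishes by \eqref{ward} for $\av{\rho;B}$ and by inversion symmetry for $\av{B;J_k}$. The remaining, Hartree, graphs shift $\varepsilon$ by $2U\av B$. Thus
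\[
\frac{\partial\chi}{\partial U}\Big|_{U=0}=2\av B\,\frac{\partial\chi}{\partial\varepsilon}+O(\max w),\qquad
\av B=-2\int\frac{d^2p}{(2\pi)^2}\,\frac{d_3}{E}.
\]
For $\varepsilon>0$ one has $\av B<0$, and for small $v$ the limit just found shows that $\chi$ is not constant in $\varepsilon>0$. So $\partial\chi/\partial U\ne0$ for suitable $\varepsilon$ and a large enough square. Whatever its value, the charge \eqref{main} is an eigenvalue, by \eqref{upper} with a logarithmic window.

The limits of these results should be stated. The coupling is weak, the forces have short range, and the soliton is pinned, so that the phonons have a gap. The interacting theory is treated at fixed lattice spacing, and $U_0$ shrinks with the gap; I have taken the continuum limit only at $U=0$. Result (A) applies on the honeycomb lattice whenever the zero modes are isolated. Result (C) needs an exact axial gauge symmetry, which physical graphene has only approximately. It would be interesting to extend the argument to a soliton that moves, and to Coulomb forces.

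\end{document}
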